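\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psum}{{\sum}'}
\newcommand{\pmax}{{\max}'}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}

\title{Universality of Spectral Methods and Long-Time Linearized Message Passing for Phase Retrieval with Structured Sensing Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase retrieval asks for an $n$ dimensional signal $x$ given the $m$ magnitudes $|(Ax)_i|$. Dudeja and Bakhshizadeh proved that a fixed number of steps of linearized message passing behave alike for sub-sampled Haar and sub-sampled Hadamard-Walsh matrices, provided $x$ is Gaussian. We show that, whenever the state evolution amplifies the signal, it predicts the overlap uniformly over all iterations, and that a random initialization reaches the limiting overlap in $O(\log m)$ steps. We also prove that the spectral estimator has the same phase transition and overlap as under Haar sensing. The results hold for deterministic signals. They cover every sub-sampled Hadamard, cosine or Fourier matrix, and coded diffraction patterns with a fixed number of masks. The signal must satisfy $\|x\|_\infty/\|x\|_2\le(\log m)^{-C}$, and be nearly centered in the sub-sampled models. For the spectral estimator, this flatness condition is optimal up to the exponent.
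\end{abstract}

\tableofcontents

\section{Introduction}

In phase retrieval, a signal $x\in\F^n$, where $\F$ is $\R$ or $\C$, is observed through
\[
y_i=|z_i|,\qquad z=Ax,
\]
for a known $m\times n$ sensing matrix $A$. Sharp results in the limit $m,n\to\infty$ with $n/m=\kappa$ are available when $A$ is rotationally invariant. In particular, the spectral estimator, which is the usual starting point of iterative methods, is understood for Gaussian matrices \cite{LL,MM}, sub-sampled Haar matrices \cite{DBMM} and orthogonally invariant matrices \cite{ZJVM}.

The matrices used in imaging are built from fast transforms and contain far less randomness. Ma et al.\ \cite{Ma} observed that the Haar predictions for the spectral estimator remain accurate for Fourier based models, including coded diffraction patterns. Dudeja and Bakhshizadeh \cite{DB} took the first step towards an explanation. For sub-sampled Hadamard-Walsh sensing and a Gaussian signal, they proved that a related linearized approximate message passing (AMP) algorithm follows the Haar state evolution for any fixed number of iterations.

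A result of this kind needs an informative initialization to be useful, and it does not determine the spectral estimator. Finitely many iterations cannot detect an outlying eigenvalue that is unrelated to the signal. Such outliers do occur for some signals (Proposition \ref{prop:counter}).

\textbf{Our Contribution:} We rule out these outliers under a nearly optimal condition on the signal. This gives the state evolution for an unbounded number of iterations (Theorem \ref{thm:amp}) and the universality of the spectral estimator (Theorem \ref{thm:spec}). The proof needs neither a Gaussian prior nor the group structure of the Hadamard-Walsh matrix, so it also answers the questions of \cite{DB} about other priors and other transforms.

\subsection{Setup}

Throughout, $n=\kappa m$ with $\kappa\in(0,1)$ fixed, and $\nu=1/\kappa-1$. A parameter $\epsilon=\epsilon_m$ measures how flat the matrix and the signal are.

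\subsubsection{Sensing Model}

\paragraph{Sub-sampled Model} Here $A=UPS$, where $P$ is a uniformly random $m\times m$ permutation matrix and $S$ consists of the first $n$ columns of $I_m$. The deterministic matrix $U\in\F^{m\times m}$ is unitary and satisfies, for a fixed $L$,
\begin{equation}\label{eq:U}
\|U\|_\infty\le \frac{L}{\sqrt m},\qquad
\Big\|\bar U\circ U-\frac{\one\one^*}{m}\Big\|\le\epsilon,\qquad
\text{and, if }\F=\C,\quad \|U\circ U\|\le\epsilon .
\end{equation}
Every real Hadamard matrix, scaled to be orthogonal, satisfies \eqref{eq:U} with $\epsilon=0$. The discrete cosine transform ($\F=\R$) and the discrete Fourier transform ($\F=\C$) satisfy it with $\epsilon=O(m^{-1/2})$. Indeed, squaring an entry doubles its frequency, and each frequency then occurs at most twice.

\paragraph{Coded Diffraction Model} This model is due to Cand\`es et al.\ \cite{CLS}. Here $\F=\C$ and $m=\ell n$ for a fixed integer $\ell\ge2$. The matrix $A$ stacks the blocks $\ell^{-1/2}\mathcal F\Diag(\phi_{1a},\dots,\phi_{na})$ for $a=1,\dots,\ell$, where $\mathcal F$ is the unitary Fourier matrix. The $\phi_{ka}$ are i.i.d.\ uniform on $\mathbb G$, which is either the unit circle or $\{\pm1,\pm\mathrm i\}$.

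\subsubsection{Algorithm}

Let $Z$ be a standard Gaussian in $\F$, with $\E|Z|^2=1$, and let $Y=\Diag(y)$. For real functions $\eta_t$ put $\bar\eta_t=\eta_t-\E\eta_t(|Z|)$. Linearized AMP is the iteration
\begin{equation}\label{eq:amp}
\hat z^{(t+1)}=\Big(\frac1\kappa AA^*-I\Big)\bar\eta_t(Y)\,\hat z^{(t)},\qquad
\hat x^{(t)}=A^*\hat z^{(t)},\qquad \hat z^{(0)}=\alpha_0z+\sigma_0w .
\end{equation}
Here $\alpha_0\in\R$ and $\sigma_0\ge0$ are fixed, and $w$ is an independent standard Gaussian vector in $\F^m$. In \cite{DB} the centering constant is $\E\Tr\eta_t(Y)/m$. Our proof covers that choice as well (see \eqref{eq:smooth}).

\paragraph{The State Evolution Formalism} Write $\bar\eta_t$ for $\bar\eta_t(|Z|)$ inside expectations, and set
\[
\theta_t=\nu\,\E|Z|^2\bar\eta_t,\qquad \rho_t=(\nu\,\E\bar\eta_t^2)^{1/2},\qquad
V_t=\E|Z|^2\bar\eta_t^2-(\E|Z|^2\bar\eta_t)^2 .
\]
The state evolution of the Haar model \cite{Ma,DB} is
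\begin{equation}\label{eq:se}
\alpha_{t+1}=\theta_t\alpha_t,\qquad \sigma_{t+1}^2=\nu V_t\alpha_t^2+\rho_t^2\sigma_t^2 .
\end{equation}
When $\eta_t=\eta$ for all $t$, we drop the subscript. If moreover $|\theta|>\rho$ and $\alpha_0\ne0$, then $\sigma_t^2/\alpha_t^2\to\nu V/(\theta^2-\rho^2)$. The predicted overlap then converges:
\[
\Omega_t:=\frac{\alpha_t^2}{\alpha_t^2+(1-\kappa)\sigma_t^2}\ \longrightarrow\
\Omega:=\frac{\theta^2-\rho^2}{\theta^2-\rho^2+(1-\kappa)\nu V}.
\]

\paragraph{Spectral Methods} Let $\T$ be a bounded Lipschitz trimming function on $[0,\infty)$ with supremum $\tau$. The spectral estimator $\hat x$ is any eigenvector of $M=A^*\T(Y)A$ for its largest eigenvalue $\lambda_1(M)$. For $s>\tau$ let $R_s=1/(s-\T(|Z|))$ and
\[
\Lambda(s)=s-\frac{1-\kappa}{\E R_s},\qquad
\Phi(s)=\frac1{\E|Z|^2R_s}-\frac{1-\kappa}{\E R_s}.
\]
The Cauchy-Schwarz inequality gives $\Lambda''\ge0$ and $\Phi'\ge\Lambda'$. Also $\Lambda'(s)\to\kappa$ as $s\to\infty$. Put
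\[
s_c=\inf\{s>\tau:\Lambda'(s)>0\},\qquad \lambda_c=\inf_{s>\tau}\Lambda(s),\qquad \Phi_c=\lim_{s\downarrow s_c}\Phi(s).
\]
On $(s_c,\infty)$ both $\Lambda$ and $\Phi$ increase strictly to infinity. If $\Phi_c<0$, we write $s_\star$ for the zero of $\Phi$ in this interval.

\paragraph{Assumption on the signal} The signal is deterministic and satisfies
\begin{equation}\label{eq:x}
\Big|\frac{\|x\|^2}m-1\Big|\le\epsilon,\qquad \|x\|_\infty\le\epsilon\sqrt m,\qquad
\text{and, in the sub-sampled model only,}\quad\Big|\sum_jx_j\Big|\le\epsilon m .
\end{equation}
For small $\epsilon$ this forces $\epsilon\ge m^{-1/2}$. Random signals are covered by conditioning. For example, i.i.d.\ centered entries with variance $1/\kappa$ and a finite fourth moment satisfy \eqref{eq:x} with $\epsilon=m^{-1/5}$, with probability tending to one.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\infty$ for the largest modulus of an entry, and $\circ$ for the entry-wise product. The vector $U_k$ is the $k$-th column of $U$, the $e_k$ are the coordinate vectors, and $\one$ is the all-ones vector. We set $\cos^2(v,x)=|x^*v|^2/(\|x\|^2\|v\|^2)$. For a random matrix $N$, we set $\|N\|_{L^p}=(\E\|N\|^p)^{1/p}$.

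The constants $C,c>0$, and the exponent in $\polylog m$, may depend on the fixed parameters and functions of the statement at hand. They never depend on $m$, $\epsilon$ or $t$. We always take $m$ large.

\section{Main Results}

\begin{thm}\label{thm:amp}
Consider either sensing model, with a signal satisfying \eqref{eq:x}. Let the $\eta_t$ be uniformly bounded and uniformly Lipschitz, and fix $\delta>0$. There are $C_0,c>0$ such that the following hold whenever $\epsilon\le(\log m)^{-C_0}$.
\begin{enumerate}
\item With probability tending to one, for all $1\le t\le c\log(1/\epsilon)$, the quantities
\[
\frac{z^*\hat z^{(t)}}m=\frac{x^*\hat x^{(t)}}m,\qquad \frac{\|\hat z^{(t)}\|^2}m,\qquad\frac{\|\hat x^{(t)}\|^2}m
\]
are within $\epsilon^c$ of $\alpha_t$, $\alpha_t^2+\sigma_t^2$ and $\alpha_t^2+(1-\kappa)\sigma_t^2$ respectively.
\item Suppose that $\eta_t=\eta$, $|\theta|>\rho$ and $\alpha_0\neq0$. Then, in probability,
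\[
\sup_{t\ge1}\big|\cos^2(\hat x^{(t)},x)-\Omega_t\big|\to0,\qquad
\sup_{t\ge1}\Big|\frac{x^*\hat x^{(t+1)}}{x^*\hat x^{(t)}}-\theta\Big|\to0 .
\]
\item Suppose that $\eta_t=\eta$, $|\theta|>\rho$, $\alpha_0=0$ and $\sigma_0>0$. Then, in probability,
\[
\sup_{t\ge t_m}\big|\cos^2(\hat x^{(t)},x)-\Omega\big|\to0,\qquad\text{where } t_m=\frac{(1+\delta)\log m}{2\log(|\theta|/\rho)} .
\]
\end{enumerate}
\end{thm}

Theorem 1 of \cite{DB} is the case of part 1 with fixed $t$, the Hadamard-Walsh matrix and a Gaussian signal.

\begin{thm}\label{thm:spec}
Consider either sensing model, with a signal satisfying \eqref{eq:x}. Let $\T$ be bounded and Lipschitz, and fix $\delta>0$. There is $C_0$ such that, whenever $\epsilon\le(\log m)^{-C_0}$, the following hold.
\begin{enumerate}
\item If $\Phi_c<0$, then $\lambda_1(M)\to\Lambda(s_\star)$ and $\cos^2(\hat x,x)\to\Lambda'(s_\star)/\Phi'(s_\star)>0$ in probability.
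\item If $\Phi_c\ge0$, then $|\lambda_1(M)-\lambda_c|\le\delta$ with probability tending to one. If $\Phi_c>0$, then also $\cos^2(\hat x,x)\le\delta$ with probability tending to one.
\end{enumerate}
\end{thm}

If $\epsilon$ decays faster than every power of $\log m$, part 2 also gives convergence in probability. For $\F=\C$, the limits are exactly those of the Haar model in \cite[Theorem 1]{DBMM}. The optimization over $\T$ in \cite[Proposition 2]{DBMM} therefore carries over: for each $\kappa<1/2$, the function $\T(y)=1-1/(y^2+a)$ with small $a>0$ gives a positive overlap. In particular, three coded diffraction patterns suffice for weak recovery.

The next result, proved in Appendix \ref{app:counter}, shows that a power of $\log m$ is needed.

\begin{prop}\label{prop:counter}
Let $U$ be the Hadamard-Walsh matrix and suppose that $\mathbb P(\T(|Z|)=\tau)=0$. For every $\delta>0$ there are $c>0$ and signals satisfying \eqref{eq:x} with $\epsilon\le(\log m)^{-c}$ such that $\cos^2(\hat x,x)\le\delta$ with probability tending to one, whatever the sign of $\Phi_c$.
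\end{prop}

\section{Related Work}

\paragraph{Universality of Message Passing} After \cite{DB}, universality was proved for non-linear iterations by Dudeja, Lu and Sen \cite{DLS,DSL}, for matrices with random signs, and by Wang, Zhong and Fan \cite{WZF}, for matrices invariant under signed permutations. Gorini et al.\ \cite{GJKP} treat certain deterministic matrices. These papers allow more general algorithms than we do, but they fix the number of iterations and do not locate extreme eigenvalues. Non-asymptotic analyses and random initialization have been studied for unstructured designs, for example in \cite{CR,CSX}.

\paragraph{Spectral Estimators} The formulas in Theorem \ref{thm:spec} were predicted in \cite{Ma} and proved for Haar sensing in \cite{DBMM}. The correspondence between eigenvectors of $M$ and fixed points of \eqref{eq:amp}, which we use, is from \cite{Ma}. Zhang et al.\ \cite{ZJVM} treat orthogonally invariant designs, report agreement with coded diffraction experiments, and leave universality open. Exact recovery guarantees for coded diffraction, such as \cite{CLS,HL}, use a number of masks that grows with $n$.

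\paragraph{Results in Random Matrix Theory} The limiting spectral distribution of $M$ is known in many cases when $\T(Y)$ is replaced by a matrix independent of $A$; see \cite{TCSV,Kun}. We need the extreme eigenvalues in the dependent case. The operator in \eqref{eq:amp} plays the part of the non-backtracking operator in the work of Bordenave and Collins \cite{BC}. Our Lemma \ref{lem:exchange} adapts the exchangeable pairs method of Chatterjee \cite{Cha}, in the matrix form of Paulin, Mackey and Tropp \cite{PMT}. Proposition \ref{prop:counter} finds a structured set among the sampled Walsh functions, an idea used for restricted isometry lower bounds in \cite{BLLMR}. The reduction to alternating products follows \cite{DB}.

\section{Proof Overview}\label{sec:overview}

Sections \ref{sec:overview}--\ref{sec:norm} treat the sub-sampled model.

\paragraph{Column coordinates} We rescale $x$ so that $\|x\|^2=m$, and rescale the argument of $\eta_t$ accordingly. This changes $\alpha_0$ and all Gaussian expectations by $O(\epsilon)$, which is absorbed by the errors below. Put
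\[
\xi=PSx,\quad u=\xi/\sqrt m,\quad B=\Diag(b)=PSS^*P^*,\quad D=B/\kappa-I,\quad\Pi=I-uu^* .
\]
Then $z=U\xi$, and
\begin{equation}\label{eq:alg}
Du=\nu u,\qquad D\Pi=\Pi D,\qquad D^2=\nu I+(\nu-1)D,\qquad \Tr D=0 .
\end{equation}
The vectors $h_t=U^*\hat z^{(t)}/\sqrt m$ satisfy $h_{t+1}=DU^*\bar\eta_t(Y)Uh_t$. The three quantities in part 1 of Theorem \ref{thm:amp} are $u^*h_t$, $\|h_t\|^2$ and $\|Bh_t\|^2$.

\paragraph{Conventions on errors} Write $X\prec a$ if $\|X\|_{L^p}\le p^Ca$ for all $p\ge\log m$, uniformly in all indices. This relation is preserved by products of boundedly many terms, sums of $O(\log m)$ terms and maxima of $m^{O(1)}$ terms. By Markov's inequality, it implies $\|X\|\le a\polylog m$ with probability at least $1-m^{-10}$. Set
\[
\Gamma=\epsilon^{-\gamma},\qquad K=\lfloor c_0\log\Gamma\rfloor\le\log m .
\]
We take $c_0$ so small that each of the finitely many factors $C^K$ met below is at most $\Gamma^{1/8}$.

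Call $X$ \emph{negligible}, written $X\approx0$, if $X\prec\Gamma^{O(1)}\epsilon^a$, where $a>0$ and the $O(1)$ are numerical constants. Only finitely many such exponents occur, and none depends on $\gamma$. We fix $\gamma>0$ so small that every negligible quantity is $\prec\Gamma^{-1}$. The exponent $C_0$ in the theorems is chosen last, so that $\epsilon^c\polylog m\le\epsilon^{c/2}$ wherever such a product appears.

\paragraph{Smoothing} Let $\mathcal Q$ be the class of even functions $q:\F\to\R$ such that $\E q(Z)=0$, $|q|+|\nabla q|\le C$, and all derivatives of order at most seven are bounded by $\Gamma^{O(1)}$. We view $\nabla q$ as an element of $\F$. For $q\in\mathcal Q$ define
\[
Q[q]=U^*\Diag(q(z))U,\qquad G[q]=\Pi Q[q]\Pi,\qquad g[q]=\Pi Q[q]u .
\]
We abbreviate these as $Q,G,g$, or as $Q_t,G_t,g_t$ for $q=q_t$. Mollifying $\eta_t(|\cdot|)$ at scale $1/\Gamma$ and centering gives $q_t\in\mathcal Q$ with
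\begin{equation}\label{eq:smooth}
\|U^*\bar\eta_t(Y)U-Q_t\|\le C/\Gamma .
\end{equation}
By Lemma \ref{lem:clt} below, \eqref{eq:smooth} also holds with the centering used in \cite{DB}. A perturbation of this size changes a product of $O(K)$ bounded factors, and the first $K$ steps of \eqref{eq:se}, by at most $C^K/\Gamma$.

The theorems follow from two propositions.

\begin{prop}\label{prop:short}
Let $q_0,q_1,\ldots\in\mathcal Q$ and $0\le t\le K$.
\begin{enumerate}
\item $\|G_0DG_1\cdots DG_t\|_\infty\approx0$.
\item $u^*Q_0u\approx\E|Z|^2q_0(Z)$ and $g_0^*(DG_0)^tDg_0\approx0$.
\item Let $\tilde w$ be an independent uniformly random unit vector. Put $h_0=\alpha_0u+\sigma_0\tilde w$ and $h_{j+1}=DQ_jh_j$, and define $\alpha_j,\sigma_j$ by \eqref{eq:se} with $q_j$ in place of $\bar\eta_j$. Then, for $t\ge1$,
\[
u^*h_t\approx\alpha_t,\qquad\|h_t\|^2\approx\alpha_t^2+\sigma_t^2,\qquad\|Bh_t\|^2\approx\alpha_t^2+(1-\kappa)\sigma_t^2 .
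\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:norm}
Let $q\in\mathcal Q$ with $\nu\E q(Z)^2\le1$. For every fixed $\delta>0$, we have $\|(DG)^t\|\prec(1+\delta)^t$ for $t\le K$.
\end{prop}

Proposition \ref{prop:norm} is the main step. To prove it, we cut the product at its middle factor $D$ and use the randomness of that factor. The two halves have bounded columns, and this improves any bound $a^t$ to $a^{3t/4}$ at a polylogarithmic cost. Since $K$ is at least a large multiple of $\log\log m$, the cost is harmless at $t=K$. Submultiplicativity then controls all later times.

\paragraph{Outline of the Remaining Paper} Section \ref{sec:thms} deduces the theorems from the two propositions. Section \ref{sec:tools} develops the tools, and Sections \ref{sec:short} and \ref{sec:norm} prove the propositions. Section \ref{sec:cdp} treats coded diffraction.

\section{Proof of Theorems \ref{thm:amp} and \ref{thm:spec}}\label{sec:thms}

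\begin{lem}[At most one outlier]\label{lem:outlier}
Let $q\in\mathcal Q$, and define $\theta,\rho,\Omega$ with $q$ in place of $\bar\eta$. Let $c_1>0$ and $\varrho\ge\rho+c_1$ be constants. With probability at least $1-m^{-5}$, the following hold for every $\W=DQ'$ with $Q'$ Hermitian and $\|Q'-Q\|\le C/\Gamma$.
\begin{enumerate}
\item Every eigenvalue of $\W$ of modulus at least $\varrho$ equals $\theta+O(\epsilon^c)$. If $|\zeta|\ge\varrho$ and $\zeta$ is bounded away from $\theta$, then $u^*(\zeta-\W)^{-1}u=(\zeta-\theta)^{-1}+o(1)$.
\item If $|\theta|\ge\varrho+c_1$, there is exactly one such eigenvalue $\lambda$. Its spectral projection $\mathcal P$ has rank one, and
\[
\|\W^t-\lambda^t\mathcal P\|\le\varrho^t\polylog m\qquad\text{for all }t\ge0 .
\]
Moreover $u^*\mathcal Pu=1+o(1)$, $\|\mathcal Pu\|\le C$ and $\|B\mathcal Pu\|^2=1/\Omega+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
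Let $G'=\Pi Q'\Pi$, $g'=\Pi Q'u$ and $\varrho_i=\varrho-ic_1/4$. Proposition \ref{prop:norm}, applied to $q/\varrho_3$, and the perturbation bound give $\|(DG')^t\|\le\varrho_2^t\polylog m$ for $t\le K$. Since $(\varrho_2/\varrho_1)^K\le\epsilon^c$, we get $\|(DG')^K\|\le\varrho_1^K$. By submultiplicativity,
\begin{equation}\label{eq:alltime}
\|(DG')^t\|\le\varrho_1^t\polylog m\qquad\text{for all }t\ge0 .
\end{equation}
In particular $\|(\zeta-DG')^{-1}\|\le\polylog m$ for $|\zeta|\ge\varrho$.

By \eqref{eq:alg}, the block form of $\W$ with respect to $u$ and $u^\perp$, and the Schur complement of $\zeta-\W$, are
\[
\W=\begin{pmatrix}\nu u^*Q'u&\nu g'^*\\ Dg'&DG'\end{pmatrix},\qquad
\chi(\zeta)=\zeta-\nu u^*Q'u-\nu\sum_{t\ge0}\zeta^{-t-1}g'^*(DG')^tDg' .
\]
Use part 2 of Proposition \ref{prop:short} for $t\le K$, and \eqref{eq:alltime} for $t>K$. This gives $\chi(\zeta)=\zeta-\theta+O(\epsilon^c)$ uniformly on $|\zeta|\ge\varrho$. In this region the eigenvalues of $\W$ are the zeros of $\chi$, with multiplicity, and $u^*(\zeta-\W)^{-1}u=1/\chi(\zeta)$. Part 1 follows.

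In part 2, Rouch\'e's theorem gives exactly one zero, which is simple. On the circle $|\zeta|=\varrho$ we have $|\chi|\ge c_1/2$, so block inversion gives $\|(\zeta-\W)^{-1}\|\le\polylog m$. Integrating $\zeta^t(\zeta-\W)^{-1}$ over this circle bounds $\W^t-\lambda^t\mathcal P$. Finally, $\mathcal Pu=\lambda^{-K}\W^Ku+o(1)$ and $(\lambda/\theta)^K=1+o(1)$. The last three claims now follow from part 3 of Proposition \ref{prop:short} with $\alpha_0=1$, $\sigma_0=0$ and $t=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
We have $U^*w/\sqrt m\approx U^*w/\|w\|$. Hence Proposition \ref{prop:short} and \eqref{eq:smooth} give part 1 for $t\le K$, with error at most $\Gamma^{-1/2}$.

For the other parts, choose $\varrho\in(\rho,|\theta|)$ with $(1+\delta)\log(|\theta|/\varrho)>\log(|\theta|/\rho)$. Apply Lemma \ref{lem:outlier} with $Q'=U^*\bar\eta(Y)U$. Recall that $\cos^2(\hat x^{(t)},x)=|u^*h_t|^2/\|Bh_t\|^2$.

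Suppose $\alpha_0\ne0$. For $t\le K$ we have $\alpha_t^2\ge c\Gamma^{-1/8}$, so part 1 holds with relative error $o(1)$. For $t\ge K$, the lemma gives $\lambda^{-t}h_t=\lambda^{-K}h_K+o(1)$ uniformly in $t$, and $\lambda^{-K}u^*h_K=\alpha_0+o(1)$. So from time $K$ on, the overlap stays within $o(1)$ of its value at $K$, and the growth ratio is $\lambda+o(1)$. Since $\Omega_t$ converges and $K\to\infty$, part 2 follows.

Suppose $\alpha_0=0$. The matrix $\mathcal P$ is independent of $w$ and has norm at least one. Hence $\|\mathcal Ph_0\|\ge1/(\sqrt m\log m)$ with probability tending to one. For $t\ge t_m$, the choice of $\varrho$ gives $\|\lambda^{-t}h_t-\mathcal Ph_0\|\le m^{-1/2-c}$. As $\mathcal Ph_0$ is a multiple of $\mathcal Pu$, part 3 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
For $s>\tau$ let $\eta_s=(s-\T)^{-1}/\E R_s$, $Q_s=U^*\bar\eta_s(Y)U$ and $\W_s=DQ_s$. Direct calculation shows that the parameters of $\eta_s$ satisfy
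\[
\kappa(1-\rho_s^2)=\Lambda'(s),\qquad\kappa(1-\theta_s)=\Phi(s)\,\E|Z|^2R_s,\qquad
\Phi'(s)-\Lambda'(s)=\frac{V_s}{(\E|Z|^2\eta_s)^2}.
\]
At $s_\star$ we have $\theta_s=1$ and $\E|Z|^2\eta_s=1/(1-\kappa)$. Hence $\Omega=\Lambda'(s_\star)/\Phi'(s_\star)$ there. Multiplying out also gives
\begin{equation}\label{eq:link}
(I-\W_s)\,U^*(s-\T(Y))A=\kappa^{-1}U^*A\,(\Lambda(s)-M).
\end{equation}
Consequently, whenever $I-\W_s$ is invertible, so is $\Lambda(s)-M$, and
\begin{equation}\label{eq:res}
(\Lambda(s)-M)^{-1}=\kappa^{-1}(\E R_s)\,A^*U(I+Q_s)(I-\W_s)^{-1}U^*A .
\end{equation}

\begin{description}
\item[Step 1: Eigenvalues above $\lambda_c$.] Fix $s_0>s_c$, with $s_0<s_\star$ if $\Phi_c<0$. Fix $s_1>s_0$ with $\Lambda(s_1)>\tau\ge\lambda_1(M)$. On $[s_0,s_1]$ we have $\rho_s\le\rho_{s_0}<1$. Take $\varrho\in(\rho_{s_0},1)$ and apply Lemma \ref{lem:outlier} on a $1/\Gamma$-net of $[s_0,s_1]$. Its conclusions then hold for all $\W_s$, $s\in[s_0,s_1]$, simultaneously.

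Suppose $Mv=\Lambda(s)v$ with $v\neq0$ and $s\in[s_0,s_1]$. By \eqref{eq:link}, the non-zero vector $h=U^*(s-\T(Y))Av$ satisfies $\W_sh=h$. The lemma gives $\theta_s=1+o(1)$, that is, $\Phi(s)=o(1)$. This is impossible if $\Phi_c\ge0$. If $\Phi_c<0$, it forces $s=s_\star+o(1)$, and $h$ is a multiple of $\mathcal Pu$. Since $Bh=(s-\Lambda(s))U^*Av$,
\[
\cos^2(v,x)=\frac{|u^*h|^2}{\|Bh\|^2}=\frac{\Lambda'(s_\star)}{\Phi'(s_\star)}+o(1).
\]

\item[Step 2: Existence of the outlier.] We have $u^*Q_s=\nu^{-1}u^*\W_s$. Hence \eqref{eq:res} and Lemma \ref{lem:outlier} give
\begin{equation}\label{eq:xres}
\frac{x^*(\Lambda(s_0)-M)^{-1}x}{m}=\frac{\E R_{s_0}}\kappa\cdot\frac{1+\theta_{s_0}/\nu}{1-\theta_{s_0}}+o(1)=\frac1{\Phi(s_0)}+o(1).
\end{equation}
If $\Phi_c<0$, this is negative, so $\lambda_1(M)>\Lambda(s_0)$. Together with Step 1, this proves part 1.

\item[Step 3: The bulk reaches $\lambda_c$.] Fix $s$ so large that $\|\W_s\|\le1/2$. By \eqref{eq:res},
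\[
\frac1n\Tr(\Lambda(s)-M)^{-1}=\frac{\E R_s}{n}\sum_{t\ge0}\Tr\big[(I+Q_s)(DQ_s)^t(I+D)\big].
\]
For fixed $t$, replacing $Q_s$ by the corresponding matrix $G$ changes the trace by $o(m)$. By part 1 of Proposition \ref{prop:short} and $\Tr D=0$, only $\Tr I$ survives. So the left side tends to $\E R_s/\kappa$ in probability.

Suppose that, for some $\lambda_0<\lambda_c$, the probability of $\lambda_1(M)\le\lambda_0$ does not tend to zero. Along a subsequence of realizations, the spectral distribution of $M$ then converges to a law on $(-\infty,\lambda_0]$ whose Cauchy transform $\mathcal C$ satisfies $\kappa\,\mathcal C(\Lambda(s))=\E R_s$ for large $s$. Put $\varphi(\lambda)=\lambda+\nu/\mathcal C(\lambda)$. Then $\varphi(\Lambda(s))=s$ for large $s$, and $\varphi$ preserves the upper half-plane. By analytic continuation, $\E R_{\varphi(\lambda)}=\kappa\,\mathcal C(\lambda)$ on that half-plane.

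On $\mathcal I=(\lambda_0,\infty)$ the function $\varphi$ is real analytic with $\varphi'>0$. So $s\mapsto\E R_s$ continues analytically, with real values, across the half-line $\varphi(\mathcal I)$. By Stieltjes inversion, the law of $\T(|Z|)$ has no mass there, whence $\varphi(\mathcal I)\subset(\tau,\infty)$. It follows that $\Lambda(\varphi(\lambda))=\lambda$ on all of $\mathcal I$. This contradicts $\Lambda\ge\lambda_c$. Thus $\lambda_1(M)\ge\lambda_c-o(1)$ in probability.

\item[Step 4: Conclusion.] Let $\Phi_c\ge0$. Steps 1 and 3 give $\lambda_c-o(1)\le\lambda_1(M)<\Lambda(s_0)$. If $\Phi_c>0$, then \eqref{eq:xres} and the spectral theorem give
\[
\cos^2(\hat x,x)\le\frac{\Lambda(s_0)-\lambda_c}{\Phi_c}+o(1).
\]
Choosing $s_0$ close to $s_c$ proves part 2.\qedhere
\end{description}
\end{proof}

\section{Key Ideas for the Proof of Propositions \ref{prop:short} and \ref{prop:norm}}\label{sec:tools}

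\subsection{Central Limit Theorem}

\begin{lem}\label{lem:clt}
Let $a_1,\dots,a_m$ be deterministic with $|a_\mu|\le C/m$. Suppose that $f:\F\to\C$ and its derivatives of order at most five are bounded by $\Gamma^{O(1)}(1+|z|^2)$. Then $\sum_\mu a_\mu\big(f(z_\mu)-\E f(Z)\big)\approx0$.
\end{lem}

The proof is in Appendix \ref{app:clt}. Taking $a_\mu=\bar U_{\mu i}U_{\mu j}$ gives $\|Q\|_\infty\approx0$. Since $\|u\|_\infty\le C\epsilon$, we also get
\begin{equation}\label{eq:Gentries}
\|G\|_\infty\approx0 .
\end{equation}

\subsection{Exchangeable Pairs}

The \emph{swap} $(k,l)$ exchanges $(b_k,\xi_k)$ and $(b_l,\xi_l)$. It preserves the law of the configuration $(b,\xi)$. For a function $X$ of the configuration, $\Delta X=\Delta_{kl}X$ is its increment under the swap. We write $\pmax$ for a maximum over the current configuration and all its swaps. Functions may also depend on $\tilde w$, which swaps leave unchanged. Put
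\[
\psum=\frac1n\sum_{k:\,b_k=0}\ \sum_{l:\,b_l=1},\qquad\text{so that}\qquad
\psum\frac{|\xi_l|^2}m\le C,\quad\psum\frac{|\xi_l|^4}{m^2}\le C\epsilon^2 .
\]
For a family of matrices $N_{kl}$ let $\|N_{kl}\|_\star=\|\psum N_{kl}N_{kl}^*\|^{1/2}$. Up to scaling, this is the operator norm of the matrices placed side by side. So it obeys the triangle inequality, and
\[
\Big\|\psum N_{kl}\tilde N_{kl}^*\Big\|\le\|N_{kl}\|_\star\|\tilde N_{kl}\|_\star,\qquad \|N_{kl}\|_\star^2\le\psum\|N_{kl}\|^2 .
\]
We use four statistics of $X$, the last three when $X$ has $m$ columns:
\begin{align*}
\mathsf v(X)&=\max(\|\Delta X\|_\star,\|\Delta X^*\|_\star),&\mathsf s(X)&=\|(\Delta X)e_k\|_\star,\\
\mathsf d(X)&=\Big\|\psum(\Delta X)e_ke_k^*\Big\|,&\mathsf c(X)&=\pmax\max_j\|Xe_j\| .
\end{align*}
The statistics $\mathsf s$ and $\mathsf d$ measure how the $k$-th column reacts to the $k$-th coordinate. Note that $\mathsf d\le\mathsf s\le\mathsf v$.

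\begin{lem}\label{lem:exchange}
Let $X_1,X_2$ have $m$ columns and at most $m$ rows, and let $N=X_1DX_2^*$. For even $p\ge\log m$,
\[
\|N\|_{L^p}\le C\|\mathsf r\|_{L^p}+C\big(p\,\|\mathsf v(N)\|_{L^p}\|\mathsf k\|_{L^p}\big)^{1/2},
\]
where
\begin{align*}
\mathsf r&=\mathsf d(X_1)\|X_2\|+\|X_1\|\mathsf d(X_2)+\mathsf s(X_1)\mathsf s(X_2),\\
\mathsf k&=\max\big\{\mathsf c(X_2)(\|X_1\|+\mathsf s(X_1)),\ \mathsf c(X_1)(\|X_2\|+\mathsf s(X_2))\big\}.
\end{align*}
If $N$ is a scalar, the maximum may be replaced by the minimum.
\end{lem}

\begin{proof}
Let $N_k=X_1e_k(X_2e_k)^*$. As $\Tr D=0$, we have $N=\frac1m\sum(D_{kk}-D_{ll})N_k$, where the sum is over pairs with $b_k\ne b_l$. For such a pair, let $N_k^+$ be $N_k$ evaluated at whichever of the current and swapped configurations has $b_k=1$. Put $\Xi_{kl}=(D_{kk}-D_{ll})N_k^+$. Then $\Xi_{kl}$ changes sign under the swap, and
\[
N=\frac1m\sum\Xi_{kl}+\psum\Delta N_k .
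\]
Expanding $\Delta N_k$ into three terms gives $\|\psum\Delta N_k\|\le\mathsf r$. Next, $N_kN_k^*=\|X_2e_k\|^2X_1e_k(X_1e_k)^*$ at every configuration. Therefore
\[
\Big\|\frac1m\sum\Xi_{kl}\Xi_{kl}^*\Big\|^{1/2}\le C\,\mathsf c(X_2)(\|X_1\|+\mathsf s(X_1)),
\]
and symmetrically for $\Xi_{kl}^*\Xi_{kl}$. The two sums agree when $N$ is a scalar.

Let $H=\left(\begin{smallmatrix}0&N\\N^*&0\end{smallmatrix}\right)$, let $H'$ be its value after the swap, and let $\hat\Xi$ be the same dilation of $\Xi_{kl}$. By antisymmetry, $\E\Tr\hat\Xi H^{p-1}=\frac12\E\Tr\hat\Xi(H^{p-1}-H'^{p-1})$, with expectations restricted to the swap-invariant event $b_k\ne b_l$. Apply Fact \ref{fact:trace}, use the symmetry between $H$ and $H'$, and sum over pairs. For any $a>0$ we obtain
\[
\E\Tr H^p\le\E\big[\mathsf r\Tr|H|^{p-1}\big]+Cp\,\E\big[(a\,\mathsf v(N)^2+a^{-1}\mathsf k^2)\Tr H^{p-2}\big].
\]
Let $\mathsf h^p$ be the expected normalized trace of $H^p$. H\"older's inequality gives
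\[
\mathsf h^2\le\|\mathsf r\|_{L^p}\mathsf h+Cp\big(a\|\mathsf v(N)\|_{L^p}^2+a^{-1}\|\mathsf k\|_{L^p}^2\big).
\]
Optimize over $a$, and use $\|N\|_{L^p}\le(2m)^{1/p}\mathsf h\le C\mathsf h$.
\end{proof}

\subsection{The Effect of a Swap on a Product}

We now regard $\Pi,Q,G$ as functions of $\xi$ on the ball $\|\xi\|\le\sqrt m$. For $\zeta\in\F$, let $\partial_k^\zeta$ be the derivative in the direction $\zeta e_k$, with $b$ held fixed. It is $\R$-linear in $\zeta$. Call a matrix function $F(\xi)$ \emph{smooth} if
\[
\mathsf n(F):=\sup\big(\|F\|+\sqrt m\|\partial_k^\zeta F\|\big)\le\Gamma^{O(1)},\qquad
\sup m\|\partial_k^\zeta\partial_l^{\zeta'}F\|\le\Gamma^{O(1)}.
\]
The suprema are over the ball, all indices and $|\zeta|=|\zeta'|=1$. Since $\|U\|_\infty\le L/\sqrt m$, each $G[q]$ is smooth with $\mathsf n(G[q])\le C$.

\begin{defn}[Words and chains]
A \emph{letter} is either a matrix $G[q]$ with $q\in\mathcal Q$, or a \emph{fixed letter}, meaning a deterministic matrix $T$ with zero diagonal and $\|T\|\le C$. A \emph{word} is a product $G_1DG_2\cdots DG_t$ of $1\le t\le3K$ letters, at most one of which is fixed. A \emph{chain} is a matrix $F$ or $FDW$, with $F$ smooth and $W$ a word.
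\end{defn}

For a word $W$ put $\mathsf e(W)=\pmax\|W\|_\infty$, except that $\mathsf e(T)=0$ for a single fixed letter. For a chain $X$, let $J^\zeta(X)$ be the matrix whose $k$-th column is $(\partial_k^\zeta X)e_k$. Put $\mathsf j(X)=\max_{|\zeta|=1}\|J^\zeta(X)\|$. The Frobenius norm gives $\mathsf j(X)\le\Gamma^{O(1)}$.

\begin{lem}\label{lem:swap}
\begin{enumerate}
\item We have $\mathsf v(D)\le C$, and $\mathsf v(F)\le C\mathsf n(F)$ for smooth $F$. For any product,
\[
\mathsf v(F_1\cdots F_r)\le\sum_i\big(\pmax\|F_1\cdots F_{i-1}\|\big)\,\mathsf v(F_i)\,\big(\pmax\|F_{i+1}\cdots F_r\|\big).
\]
\item Let $X=FDG_1\cdots DG_t$ be a chain, with $t\ge0$. Then $\mathsf d(X)\le\mathcal E$ and $\mathsf s(X)\le C\mathsf j(X)+\mathcal E$, where
\[
\mathcal E=\mathsf n(F)\sum_{j=1}^tC^j\,\mathsf e(G_jD\cdots DG_t)+\Gamma^{O(1)}\epsilon .
\]
\end{enumerate}
\end{lem}

\begin{proof}
A swap occurring in $\psum$ replaces $\xi$ by $\xi'=\xi+\xi_l(e_k-e_l)$, and has $\Delta D=(e_ke_k^*-e_le_l^*)/\kappa$. So $\mathsf v(D)\le C$, and $\|\Delta F\|\le2\mathsf n(F)|\xi_l|/\sqrt m$. Part 1 follows by telescoping the product.

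For part 2, first change $\xi$ to $\xi'$ with $b$ fixed. By Taylor's theorem, the $k$-th column of $X$ changes by
\[
J^{\xi_l}(X)e_k-(\partial_l^{\xi_l}X)e_k+O(\Gamma^{O(1)}|\xi_l|^2/m).
\]
The remainder has $\star$-norm at most $\Gamma^{O(1)}\epsilon$. Summing over $k$ first, the second term has squared $\star$-norm at most $n^{-1}\sum_l\|\partial_l^{\xi_l}X\|^2\le\Gamma^{O(1)}/m$. In the same way, the first term has $\star$-norm at most $C\mathsf j(X)$. Its contribution to $\mathsf d(X)$ is at most $\|J^\zeta(X)\|$ with $\zeta=n^{-1}\sum_jx_j$, by linearity. This is at most $\Gamma^{O(1)}\epsilon$ by \eqref{eq:x}.

Next change $b$. Let $X_j=FDG_1\cdots DG_{j-1}$, and let $W_j'$ be $G_jD\cdots DG_t$ at the swapped configuration. The $k$-th column changes by
\[
\frac1\kappa\sum_{j=1}^tX_j(b,\xi')\big[e_k(W_j')_{kk}-e_l(W_j')_{lk}\big].
\]
We have $\|X_j(b,\xi')-X_j(b,\xi)\|\le C^j\mathsf n(F)|\xi_l|/\sqrt m$ and $\|e_k\|_\star+\|e_l\|_\star\le C$. Hence both $X_j(b,\xi')e_k$ and $X_j(b,\xi')e_l$ have $\star$-norm at most $C^j\mathsf n(F)$. This bounds the $j$-th term as required, unless $W_j'$ is a single fixed letter $T$. In that case $T_{kk}=0$ and $\sum_k|T_{lk}|^2\le C$. Summing over $k$ first, the squared $\star$-norm of the term is then at most
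\[
\frac Cn\Big(\|X_j(b,\xi)\|^2+\Gamma^{O(1)}\sum_l\frac{|\xi_l|^2}m\Big)\le\frac{\Gamma^{O(1)}}m .\qedhere
\]
\end{proof}

\subsection{Test Vectors}

\begin{defn}[Test vector]
A \emph{test vector} is a smooth vector $v\in\F^m$ with $\|v\|_\infty\approx0$ and $\mathsf j(v^*)\approx0$.
\end{defn}

Let $f:\F\to\F$ be odd, with derivatives of order at most six bounded by $\Gamma^{O(1)}(1+|z|)$. Put $f_0(z)=f(z)-z\,\E[\bar Zf(Z)]$ and $v[f]=U^*f_0(z)/\sqrt m$. Lemma \ref{lem:clt} gives
\begin{equation}\label{eq:proj}
\Pi U^*f(z)/\sqrt m\approx v[f],\qquad\text{and in particular}\qquad g[q]\approx v[zq].
\end{equation}

We also need the derivative of $G=G[q]$. For $|\zeta|=1$,
\[
\partial_k^\zeta Q=U^*\Diag\big(\re(\zeta\,\overline{\nabla q(z)}\circ U_k)\big)U,\qquad
\partial_k^\zeta\Pi=-(\zeta e_ku^*+\bar\zeta ue_k^*)/\sqrt m .
\]
Let $\|N\|\le\Gamma^{O(1)}$, and let $\mathcal J^\zeta(N)$ be the matrix with columns $(\partial_k^\zeta G)Ne_k$. Then
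\begin{equation}\label{eq:dG}
\begin{split}
\mathcal J^\zeta(N)={}&\tfrac12\Pi U^*\Big[\zeta\Diag(\overline{\nabla q(z)})(U\circ U\Pi N)+\bar\zeta\Diag(\nabla q(z))(\bar U\circ U\Pi N)\Big]\\
&-\frac{\bar\zeta}{\sqrt m}\,g\,(N_{11},\dots,N_{mm})+O\big(\|GN\|_\infty+\Gamma^{O(1)}\epsilon\big).
\end{split}
\end{equation}
The error is in operator norm and collects three terms. The two terms containing $\zeta e_ku^*$ each have a diagonal factor with entries at most $\Gamma^{O(1)}/\sqrt m$. The third has columns $-\bar\zeta u\,(Q\Pi N)_{kk}/\sqrt m$, and $(Q\Pi N)_{kk}=(GN)_{kk}+O(\Gamma^{O(1)}\epsilon)$.

\begin{lem}\label{lem:test}
Let $q\in\mathcal Q$, $\beta=\dim_\R\F$ and $f_q=\nabla q/\beta-zq$. Then, for $|\zeta|=1$,
\begin{equation}\label{eq:JG}
J^\zeta(G)\approx\bar\zeta\,v[f_q]\,\one^*/\sqrt m .
\end{equation}
The vectors $v[f]$, $Ge_j$ and $G\tilde w$ are test vectors.
\end{lem}

\begin{proof}
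Take $N=I$ in \eqref{eq:dG}. Replacing $U\Pi$ by $U$ in the entry-wise products costs at most $\|Uu\|_\infty\|u\|_\infty\le C\epsilon$. Now \eqref{eq:JG} follows from \eqref{eq:U}, \eqref{eq:Gentries} and \eqref{eq:proj}.

The vector $v=v[f]$ is smooth because $\|z\|\le\sqrt m$ on the ball. Lemma \ref{lem:clt} gives $\|v\|_\infty\approx0$, since $\E f_0(Z)=0$. Let $\partial,\bar\partial$ be the Wirtinger derivatives, with $\partial f_0=f_0'$ and $\bar\partial f_0=0$ if $\F=\R$. Then
\[
\partial_k^\zeta v_k=\frac{\zeta}{\sqrt m}\sum_\mu|U_{\mu k}|^2\,\partial f_0(z_\mu)+\frac{\bar\zeta}{\sqrt m}\sum_\mu\bar U_{\mu k}^2\,\bar\partial f_0(z_\mu).
\]
Gaussian integration by parts gives $\E\,\partial f_0(Z)=\E\bar Zf_0(Z)=0$. So the first sum is negligible for each $k$, by Lemma \ref{lem:clt}. The second term, as a vector indexed by $k$, vanishes if $\F=\R$ and has norm at most $\Gamma^{O(1)}\|U\circ U\|$ if $\F=\C$. Hence $\mathsf j(v^*)\approx0$.

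Finally, let $a$ be $e_j$ or $\tilde w$. Then $\|Ga\|_\infty\approx0$ and $a^*v[f_q]\approx0$. For $\tilde w$ this holds because its inner product with an independent unit vector is $\prec m^{-1/2}$. By \eqref{eq:JG}, $J^\zeta(a^*G)=a^*J^\zeta(G)\approx0$.
\end{proof}

\section{Proof of Proposition \ref{prop:short}}\label{sec:short}

\begin{lem}\label{lem:words}
Every word $W$ satisfies $\mathsf e(W)\approx0$. Moreover, $XDv\approx0$ for every chain $X$ with one row and every test vector $v$.
\end{lem}

\begin{proof}
Apply the scalar case of Lemma \ref{lem:exchange} with $X_1=X$ and $X_2=v^*$. By Lemma \ref{lem:swap}, the quantities $\|X\|$, $\mathsf s(X)$ and $\mathsf v(XDv)$ are at most $\Gamma^{O(1)}$, while $\mathsf d(v^*)$ and $\mathsf s(v^*)$ are negligible. So is $\mathsf c(v^*)$. Thus, for even $p\ge\log m$ and a numerical $a>0$,
\begin{equation}\label{eq:peel}
\|XDv\|_{L^p}\le C\,\mathsf n(v)\,\|\mathsf d(X)\|_{L^p}+a_0,\qquad a_0=p^C\Gamma^{O(1)}\epsilon^a .
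\end{equation}

Let $a_t$ be the supremum of $\|W_{ij}\|_{L^p}$ over all entries of all words with $t$ letters, other than a single fixed letter. Enlarging $a_0$, we have $a_1\le a_0$ by \eqref{eq:Gentries}. Let $t\ge2$. Taking adjoints if needed, assume that the last letter is not fixed. Then $W_{ij}=XDv$ with
\[
X=(e_i^*G_1)DG_2\cdots DG_{t-1},\qquad v=G_te_j .
\]
Here $\mathsf n(e_i^*G_1)$ and $\mathsf n(v)$ are at most $C$. A maximum of $m^{O(1)}$ variables costs only a constant factor in $L^p$. So \eqref{eq:peel} and Lemma \ref{lem:swap} give, with $a_0$ enlarged once more,
\[
a_t\le a_0+\sum_{j=1}^{t-1}C^ja_{t-j}.
\]
By induction $a_t\le(2C)^ta_0$, which proves the first claim. Lemma \ref{lem:swap} now gives $\mathsf d(X)\approx0$ for every chain, and \eqref{eq:peel} gives the second claim.
\end{proof}

Parts 1 and 2 of the proposition follow from Lemma \ref{lem:words}, Lemma \ref{lem:clt} and \eqref{eq:proj}.

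For part 3, call $r$ a \emph{noise vector} if it is a linear combination, with deterministic coefficients of size at most $C^K$, of $O(K)$ vectors of the form
\[
G[q'_j]D\cdots G[q'_1]Dv,\qquad 0\le j\le K,\quad q'_i\in\mathcal Q,\quad v\text{ a test vector}.
\]

\begin{lem}\label{lem:noise}
Let $r$ be a noise vector, $F$ a smooth row vector and $q\in\mathcal Q$. Then
\[
FDr\approx0,\quad r^*Dr\approx0,\quad QDr\approx GDr,\quad\|Dr\|^2\approx\nu\|r\|^2,\quad\|GDr\|^2\approx\E q(Z)^2\,\|Dr\|^2 .
\]
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{lem:words}. The third follows from the first, with $F=u^*$ and $F=g^*$. The fourth follows from the second and \eqref{eq:alg}. For the last, write
\begin{equation}\label{eq:G2}
G^2=(\E q^2)\,\Pi+G[q^2-\E q^2]-gg^* .
\end{equation}
The function $q^2-\E q^2$ lies in $\mathcal Q$, with larger constants. So $r^*DG[q^2-\E q^2]Dr\approx0$ by Lemma \ref{lem:words}. Also $u^*Dr\approx0$ and $g^*Dr\approx0$.
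\end{proof}

Define the noise vectors
\[
r_0=\alpha_0v[zq_0]+\sigma_0G_0\tilde w,\qquad r_t=\alpha_tv[zq_t]+G_tDr_{t-1}.
\]
We have the identity $Q_tu=(\E|Z|^2q_t)\,u+v[zq_t]$, and $Q_0\tilde w\approx G_0\tilde w$. Induction with Lemma \ref{lem:noise} then gives
\[
h_{t+1}\approx\alpha_{t+1}u+Dr_t .
\]
Here and below, each step adds a uniformly negligible error, which later steps amplify by at most $C^K$.

Lemma \ref{lem:clt} gives $\|v[zq_t]\|^2\approx V_t$. Concentration on the sphere, \eqref{eq:G2} and \eqref{eq:Gentries} give $\|G_0\tilde w\|^2\approx\Tr G_0^2/m\approx\E q_0^2$. The cross term in $\|r_t\|^2$ is negligible, by independence of $\tilde w$ if $t=0$ and by Lemma \ref{lem:noise} if $t\ge1$. Hence
\[
\|Dr_0\|^2\approx\sigma_1^2,\qquad\|Dr_t\|^2\approx\nu V_t\alpha_t^2+\rho_t^2\|Dr_{t-1}\|^2,
\]
and so $\|Dr_t\|^2\approx\sigma_{t+1}^2$. Finally, $BD=\nu B$ and $B=\kappa(I+D)$ give
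\[
\|BDr_t\|^2=\nu^2\kappa\,(\|r_t\|^2+r_t^*Dr_t)\approx(1-\kappa)\sigma_{t+1}^2 .
\]
Since $u^*Dr_t\approx0$ and $Bu=u$, part 3 follows.\qed

\section{Proof of Proposition \ref{prop:norm}}\label{sec:norm}

Let $W_t=G(DG)^{t-1}$ for $1\le t\le K$. These matrices are Hermitian.

\begin{lem}\label{lem:hadamard}
For $U'\in\{U,\bar U\}$, we have $U'\circ(UDW_t)\approx0$.
\end{lem}

\begin{proof}
Call this matrix $E$. Then
\[
(E^*E)_{kl}=\frac1m\big(W_tD\,\tilde T^{kl}DW_t\big)_{kl},\qquad \tilde T^{kl}=m\,U^*\Diag(\overline{U'_k}\circ U'_l)\,U .
\]
The matrix $\tilde T^{kl}$ is deterministic, with norm at most $L^2$. Write it as $T^{kl}+\Diag(\pi^{kl})$, where $T^{kl}$ is a fixed letter. The entry $\pi_j^{kl}$ is the inner product of $m\,\bar U_j\circ U_j\circ U_k'$ with $U_l'$. Parseval's identity gives $\sum_l|\pi_j^{kl}|^2\le L^4$, so $\sum_{k,l}\|\pi^{kl}\|^2\le L^4m^2$. By the Cauchy-Schwarz inequality,
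\[
\|E\|^4\le\sum_{k,l}|(E^*E)_{kl}|^2\le2\max_{k,l}\|W_tDT^{kl}DW_t\|_\infty^2+2L^4\|DW_t\|_\infty^2\|DW_t\|^2 .
\]
Both terms are negligible by Lemma \ref{lem:words}.
\end{proof}

\begin{lem}\label{lem:bounded}
We have $\mathsf d(W_t)\approx0$, $\mathsf c(W_t)\prec1$ and $\mathsf s(W_t)\prec1$.
\end{lem}

\begin{proof}
Lemmas \ref{lem:swap} and \ref{lem:words} give the first claim, and reduce the third to $\mathsf j(W_t)\prec1$. For a test vector $v$, Lemma \ref{lem:noise} gives
\begin{equation}\label{eq:contract}
\|(GD)^{t-1}v\|^2\approx(\nu\E q^2)^{t-1}\|v\|^2\le\|v\|^2 .
\end{equation}
Taking $v=Ge_j$ proves the second claim. By the product rule,
\[
J^\zeta(W_t)=(GD)^{t-1}J^\zeta(G)+\sum_{j=1}^{t-1}(GD)^{j-1}\mathcal J^\zeta(DW_{t-j}).
\]
The matrix $N=DW_{t-j}$ satisfies $\Pi N=N$, and both $N$ and $GN$ have negligible entries. So the sum is negligible, by \eqref{eq:dG} and Lemma \ref{lem:hadamard}. By \eqref{eq:JG} and \eqref{eq:contract}, the first term has norm at most $\|v[f_q]\|$, up to a negligible error. Finally $\|v[f_q]\|\le C$, because $|f_q(z)|\le C(1+|z|)$.
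\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Suppose that $\|W_t\|\prec a^t$ for all $t\le K$, for a constant $a\ge1$. This is trivially true for large $a$. Part 1 of Lemma \ref{lem:swap} then gives $\mathsf v(W_t)\prec a^t$.

For $t\ge2$, apply Lemma \ref{lem:exchange} to
\[
W_t=W_{\lceil t/2\rceil}\,D\,W_{\lfloor t/2\rfloor}^* .
\]
By Lemma \ref{lem:bounded}, $\mathsf r\prec1$ and $\mathsf k\prec a^{t/2}$. Therefore
\[
\|W_t\|\prec1+(a^t\cdot a^{t/2})^{1/2}\prec a^{3t/4}.
\]
So $a$ may be replaced by $a^{3/4}$. After a number of repetitions that does not depend on $m$, $\epsilon$ or $t$, we reach $a\le1+\delta$. Since $(DG)^t=DW_t$, the proof is complete.
\end{proof}

\section{The Coded Diffraction Model}\label{sec:cdp}

We now redo each step that used the sub-sampled model. Index the coordinates by $(k,a)$, with $k\le n$ and \emph{layer} $a\le\ell$. Let $U$ act as $\mathcal F$ on each layer, and let $E_k$ be the $m\times\ell$ matrix with columns $e_{(k,a)}$. With $\phi_k=(\phi_{ka})_a\in\C^\ell$, put
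\[
\xi_k=\ell^{-1/2}x_k\phi_k,\qquad B=U^*AA^*U,\qquad D=B/\kappa-I=\sum_kE_kD_kE_k^*,\qquad D_k=\phi_k\phi_k^*-I .
\]
Again $z=U\xi$, and $u=\xi/\sqrt m$. Let $u_a$ be the restriction of $\xi/\sqrt n$ to layer $a$. These vectors are orthonormal, $u=\ell^{-1/2}\sum_au_a$, and $Du_a=\sum_{a'\ne a}u_{a'}$.

We now take $\Pi=I-\sum_au_au_a^*$, so that \eqref{eq:alg} still holds. The matrices $\Pi,Q,G$ are block diagonal. On each layer they have their previous form, with $(\mathcal F,n)$ in place of $(U,m)$. Write $g_a=\Pi Qu_a$, and write $v_a[f]$ for the vector $v[f]$ of layer $a$. Smoothness refers to the convex set where every $\|u_a\|\le1$. Lemma \ref{lem:clt} holds on each layer (Appendix \ref{app:clt}).

\begin{description}
\item[Moves.] In place of a swap, multiply one $\phi_k$ entry-wise by a uniform $\vartheta\in\mathbb G^\ell$. This resamples $\phi_k$, and primes denote the new values. Put $\psum=\sum_k\E_\vartheta$. Then $\psum|x_k|^2/m=1$ and $\psum|x_k|^4/m^2\le C\epsilon^2$. All quantities under $\pmax$ are $\Gamma^{O(1)}$-Lipschitz in $\vartheta$. So $\pmax$ may be restricted to a net of $m^{O(1)}$ law-preserving moves, with error $\Gamma^{O(1)}/m$. Define
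\[
\mathsf s(X)=\|(\Delta X)E_k\|_\star,\qquad\mathsf d(X)=\Big\|\psum(\Delta X)E_kD_k'E_k^*\Big\| .
\]
Let $J^\zeta(X)$ have column blocks $|x_k|(\partial_k^\zeta X)E_k$, where $\zeta\in\C^\ell$ is a unit vector supported on one layer, and weight $\mathcal J^\zeta$ in the same way. A fixed letter must now satisfy $E_k^*TE_k=0$ for all $k$.

\item[Lemma \ref{lem:exchange}.] Let $N_k=X_1E_kD_kE_k^*X_2^*$ and $\Xi_k=N_k-N_k'$. This is antisymmetric in the exchangeable pair of configurations, and $N=\psum\Xi_k+\psum N_k'$. Expand $X_i'=X_i+\Delta X_i$ in $N_k'$. The term with no increment vanishes, since $\E_\vartheta D_k'=0$. The other three are bounded by $C\mathsf r$. The bounds on $\|\Xi_k\|_\star$ and $\|\Xi_k^*\|_\star$, and the trace argument, are as before.

\item[Lemma \ref{lem:swap}.] Part 1 holds with $|x_k|$ in place of $|\xi_l|$. In part 2, changing $\xi$ changes $XE_k$ by
\[
(\partial_k^{\xi_k'-\xi_k}X)E_k+O(\Gamma^{O(1)}|x_k|^2/m).
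\]
The first term has $\star$-norm at most $C\mathsf j(X)$, as we see by expanding $\xi_k'-\xi_k$ in a real basis. It contributes nothing to $\mathsf d(X)$. Indeed $\E_\vartheta D_k'=0$, and $\vartheta\mapsto-\vartheta$ flips $\xi_k'$ while fixing $D_k'$. Changing $D$ produces the terms $X_j(D,\xi')E_k(D_k'-D_k)E_k^*W_j'E_k$. Each has $\star$-norm at most $C^j\mathsf n(F)\,\mathsf e(G_jD\cdots DG_t)$, and vanishes for a single fixed letter.

\item[Formula \eqref{eq:dG} and Lemma \ref{lem:test}.] Let $\zeta$ lie in layer $a$. The non-zero $n\times n$ blocks of $\mathcal J^\zeta(N)$ are given by the previous formula for the blocks $N^{aa'}$ of $N$, multiplied on the right by $\Diag(|x|)$. The weights are harmless. The diagonal error terms have entries at most $\Gamma^{O(1)}\|x\|_\infty/\sqrt n$. The rank-one terms gain only the factor $\|x\|/\sqrt n=\sqrt\ell$. Also $\bar{\mathcal F}\circ\mathcal F=\one\one^*/n$ and $\|(\mathcal F\circ\mathcal F)\Diag(|x|)\|\le C\epsilon$. For $N=I$, removing $\Pi$ costs at most $\|x\|_\infty/\sqrt n$ in Frobenius norm. So \eqref{eq:JG} holds on layer $a$, with $v_a[f_q]$ and with $|x|^*/\sqrt n$ in place of $\one^*/\sqrt m$. The same bounds show that $v_a[f]$, $Ge_j$ and $G\tilde w$ are test vectors. Hence so is $v[f]=\ell^{-1/2}\sum_av_a[f]$.

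\item[Section \ref{sec:short}.] In \eqref{eq:G2}, replace $gg^*$ by $\sum_ag_ag_a^*$. In Lemma \ref{lem:noise}, use the rows $u_a^*$ and $g_a^*$. The proofs are otherwise unchanged. They also give $u_a^*Qu_a\approx\E|Z|^2q$ and $g_a^*(DG)^tDg_{a'}\approx0$.

\item[Section \ref{sec:norm}.] In Lemma \ref{lem:hadamard} we need $E=(\mathcal F'\circ\mathcal F(DW_t)^{aa'})\Diag(|x|)$, for $\mathcal F'\in\{\mathcal F,\bar{\mathcal F}\}$. Now
\[
(E^*E)_{kl}=\frac{|x_k||x_l|}n\big(W_tD\,\tilde T^{kl}DW_t\big)_{(k,a'),(l,a')},
\]
where $\tilde T^{kl}$ is the cyclic shift by $\pm(k-l)$ on layer $a$, and is zero elsewhere. For $k\ne l$ this is a fixed letter, so these terms contribute negligibly to $\sum|(E^*E)_{kl}|^2$. The terms $k=l$ contribute at most $\Gamma^{O(1)}\sum_k|x_k|^4/n^2\le\Gamma^{O(1)}\epsilon^2$. Thus $E\approx0$, and the rest of the section is unchanged.

\item[Lemma \ref{lem:outlier}.] The Schur complement onto the span of the $u_a$ is the $\ell\times\ell$ matrix
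\[
\zeta I-\frac\theta\nu(\one\one^*-I)+O(\epsilon^c).
\]
Up to the error, it acts as $\zeta-\theta$ on $u$ and as $\zeta+\theta/\nu$ on the other $\ell-1$ directions. Since $\E(|Z|^2-1)^2=1$ and $\nu=\ell-1\ge1$,
\[
|\theta|/\nu=|\E(|Z|^2-1)q|\le(\E q^2)^{1/2}\le\rho .
\]
So those directions have a bounded inverse for $|\zeta|\ge\varrho$. Eliminating them leaves a scalar $\chi(\zeta)=\zeta-\theta+O(\epsilon^c)$, and the lemma follows as before.
\end{description}

The remaining arguments of Section \ref{sec:thms} apply as written. In Step 3 we use that $D$ and $D^2$ have $O(m)$ non-zero entries, all bounded. This proves both theorems for coded diffraction.\qed

\section{Conclusion and Future Work}

We showed that, for structured sensing matrices and flat deterministic signals, the linearized AMP operator has no outlier other than the one created by the signal. Universality of the spectral estimator and of the long-time dynamics follows. Several questions are not settled here.

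\paragraph{Remaining Regimes} When $|\theta|\le\rho$, Lemma \ref{lem:outlier} bounds the spectral radius, but we track the iterates for only $c\log(1/\epsilon)$ steps. The same horizon applies to time-varying $\eta_t$. As in \cite{DBMM}, we do not determine the overlap exactly at the threshold $\Phi_c=0$.

\paragraph{The Flatness Exponent} Theorem \ref{thm:spec} and Proposition \ref{prop:counter} place the critical flatness for Hadamard-Walsh sensing between two powers of $\log m$. We do not know the right power.

\paragraph{Non-linear AMP} It would be interesting to combine our estimates with the fixed-time results of \cite{DLS,WZF}, and so prove universality of spectrally initialized non-linear algorithms such as that of \cite{ZJVM}.

\appendix

\section{Proof of Lemma \ref{lem:clt}}\label{app:clt}

Write $\Sigma(f)=\sum_\mu a_\mu(f(z_\mu)-\E f(Z))$. We first show that, for $f_\omega(z)=e^{\mathrm i\re(\bar\omega z)}$ with $\omega\in\F$,
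\begin{equation}\label{eq:char}
\Sigma(f_\omega)\prec(1+|\omega|)^2\epsilon .
\end{equation}

\paragraph{Fluctuations} The gradient of $\Sigma=\Sigma(f_\omega)$ in $\xi$ has norm at most $C|\omega|/\sqrt m$. By Taylor's theorem,
\[
|\Delta_{kl}\Sigma|\le|\xi_k-\xi_l|\,(|\nabla_k\Sigma|+|\nabla_l\Sigma|)+C|\omega|^2|\xi_k-\xi_l|^2/m .
\]
So $m^{-1}\sum_{k,l}|\Delta_{kl}\Sigma|^2\le C(1+|\omega|)^4\epsilon^2$, and Fact \ref{fact:poincare} bounds $\Sigma-\E\Sigma$ as required.

\paragraph{Mean} Let $\omega_0=\omega/|\omega|$. Let $\tilde U_{\mu k}$ and $\tilde\xi_k$ denote $U_{\mu k}$ and $\xi_k$ minus their averages over $k$. By Fact \ref{fact:clt}, the variable $\re(\bar\omega_0(z_\mu-\E z_\mu))$ is within Wasserstein distance $C\epsilon$ of a centered Gaussian with variance
\[
\varsigma_\mu=\frac1{2(m-1)}\Big[\sum_k|\tilde U_{\mu k}|^2\sum_j|\tilde\xi_j|^2+\re\Big(\bar\omega_0^2\sum_k\tilde U_{\mu k}^2\sum_j\tilde\xi_j^2\Big)\Big].
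\]
We have $\|U\one\|^2=m$, and $\|(U\circ U)\one\|\le\epsilon\sqrt m$ if $\F=\C$. With \eqref{eq:x}, this shows that $|\varsigma_\mu-1/\dim_\R\F|$ and $|\E z_\mu|$ are $O(\epsilon)$ on average over $\mu$. Hence $|\E\Sigma|\le C|\omega|\epsilon$, which proves \eqref{eq:char}.

For one layer of the coded diffraction model, $z_\mu$ is a sum of independent centered terms bounded by $C\epsilon$. It has exactly the covariance of $Z$, since $\E\phi_{ka}^2=0$. Resampling $\phi_k$ changes $\Sigma$ by at most $C|x_k||\nabla_k\Sigma|+C|\omega|^2|x_k|^2/m$. So \eqref{eq:char} follows from the independent cases of the two facts.

\paragraph{General $f$} Let $R=\epsilon^{-1/8}$. Let $\psi:\F\to[0,1]$ be a smooth cutoff with bounded derivatives, equal to one on $|z|\le R$ and zero on $|z|\ge2R$. The Fourier transform of $f\psi$ is at most $\Gamma^{O(1)}R^4(1+|\omega|)^{-5}$. Fourier inversion, Minkowski's inequality and \eqref{eq:char} give $\Sigma(f\psi)\prec\Gamma^{O(1)}\epsilon^{1/2}$.

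The remaining part satisfies $|f|(1-\psi)\le\Gamma^{O(1)}|z|^2(1-\psi)$. Since $\|z\|^2=m$, the case just proved gives
\[
\frac1m\sum_\mu|z_\mu|^2(1-\psi(z_\mu))=1-\frac1m\sum_\mu|z_\mu|^2\psi(z_\mu)\approx\E|Z|^2(1-\psi(Z))\approx0 .
\]
Hence $\Sigma(f(1-\psi))\approx0$ as well.\qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Choose $a>0$ with $\E[Z^2;\,\T(|Z|)\ge\tau-a]<\delta/4$. Polynomials are dense in the Gaussian $L^2$ space. So there is a polynomial $f$, of degree at most some $d\ge1$, with
\[
\E\big[(\tau-\T(|Z|))f(Z)^2\big]<\frac{a\delta}4\,\E f(Z)^2 .
\]
Let $k$ be the largest even integer below $(\log m)^{1/(2d)}$. Let $x$ have $k/2$ entries equal to $\sqrt{m/k}$, another $k/2$ equal to $-\sqrt{m/k}$, and all others zero. Then \eqref{eq:x} holds with $\epsilon=k^{-1/2}$.

Index the rows and columns of $U$ by the binary vector space of size $m$. With probability tending to one, the $k$ columns that carry the signal have linearly independent indices. The empirical law of $z$ is then that of a normalized sum of $k$ random signs. It converges to the law of $Z$, together with all moments.

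Let $\mathcal A$ be the set of sums of at most $d$ of these indices, so that $|\mathcal A|\le(k+1)^d=O(\sqrt{\log m})$. Choose one translate of $\mathcal A$ in each of the $m/2^k-1$ non-trivial cosets of their span. Given the $k$ indices, each translate is fully sampled with probability $(\kappa+o(1))^{|\mathcal A|}=m^{-o(1)}$, and these events are negatively correlated. By Chebyshev's inequality, some translate $j+\mathcal A$ is fully sampled, with probability tending to one.

On this event $U_j\circ f(z)$ lies in the range of $A$, because entry-wise products of Walsh functions add their indices. Therefore $\lambda_1(M)\ge\tau-a\delta/4$. Normalize $\hat x$ to unit length. By Markov's inequality, the rows with $\T(y_\mu)<\tau-a$ carry at most $\delta/4$ of $\|A\hat x\|^2$. The other rows carry at most a fraction $\delta/4$ of $\|z\|^2$. The Cauchy-Schwarz inequality on each set of rows gives $|z^*A\hat x|/\sqrt m\le\sqrt\delta$.\qed

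\section{Some Miscellaneous Facts}

\begin{fact}[Mean value trace inequality \cite{PMT}]\label{fact:trace}
For Hermitian matrices $H,H',\Xi$, an even integer $p\ge2$ and $a>0$,
\[
\big|\Tr\Xi(H^{p-1}-H'^{p-1})\big|\le\frac{p-1}4\Tr\Big[\big(a(H-H')^2+a^{-1}\Xi^2\big)\big(H^{p-2}+H'^{p-2}\big)\Big].
\]
\end{fact}

\begin{fact}[Concentration from a Poincar\'e inequality \cite{AS}]\label{fact:poincare}
Let $F$ be a function of a uniformly random permutation of $m$ points, with $m^{-1}\sum_{k,l}|\Delta_{kl}F|^2\le a^2$ everywhere. Then $\|F-\E F\|_{L^p}\le Cpa$ for $p\ge2$, with a universal constant $C$. The same holds for a function of independent variables with $\sum_k\E'|\Delta_kF|^2\le a^2$ everywhere, where $\Delta_k$ is the increment on resampling the $k$-th variable and $\E'$ averages over the new value. The Poincar\'e inequalities used are the spectral gap of random transpositions \cite{DS} and the Efron-Stein inequality.
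\end{fact}

\begin{fact}[Normal approximation \cite{Gol}]\label{fact:clt}
Let $(a_{kj})$ be a real $m\times m$ array, $m\ge3$, with zero row and column sums. Let $\pi$ be a uniformly random permutation. Then $\sum_ka_{k\pi(k)}$ has variance $\sum_{k,j}a_{kj}^2/(m-1)$. Its Wasserstein-1 distance from the centered Gaussian with this variance is at most $C\max|a_{kj}|$, with a universal constant $C$. For a sum of independent centered variables bounded by $a$, the corresponding distance is at most $Ca$.
\end{fact}

\end{document}
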